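# Reinforced Galton–Watson processes: exact survival threshold, growth rate, and a discontinuous phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the survival of the reinforced Galton–Watson process of Bertoin and Mallein, and determine its almost sure growth rate on the whole survival event. Unlike the classical transition, this one is discontinuous: the critical process survives with positive probability, and then grows exponentially. At distance $\varepsilon$ below the threshold, the population lives for $\exp((c+o(1))/\sqrt\varepsilon)$ generations with probability tending to the critical survival probability, and reaches a doubly exponential size before dying out. The constant $c$ is explicit. As a consequence we prove the conjecture of Bertoin and Mallein that extinction can be certain although the mean population grows exponentially.

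## 1. Introduction

Fix $q\in(0,1)$ and a finitely supported probability $\nu$ on $\mathbb Z_+$. In the *reinforced Galton–Watson process*, the root has a $\nu$-distributed number of children. Every other individual, with probability $q$, has as many children as a uniformly chosen forebear. Otherwise its number of children is a fresh sample from $\nu$. Let $Z_n$ be the size of generation $n$, and set
$$S=\{k\ge1:\nu(k)>0\},\quad k_*=\max S,\quad \beta_k=\frac{1-q}{q}\nu(k),\quad m_*=qk_*(1+\beta_{k_*}).$$
**We assume throughout that $|S|\ge2$.** If $|S|=1$, the process is an ordinary Galton–Watson process after the first generation.

Let $\Delta$ be the set of probability vectors on $S$. The *frequency vector* $\mu(u)\in\Delta$ of an individual $u$ is the empirical distribution of the offspring numbers of its forebears. A *ray* is an infinite line of descent. For $\mu,\eta\in\Delta$, put
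$$L(\mu,\eta)=\sum_{k\in S}\eta_k\log\frac{qk(\mu_k+\beta_k)}{\eta_k}.$$

### Previous results

The model was introduced and studied in three papers of Bertoin and Mallein.

* In [1] they show that $(\mathbb E Z_n)^{1/n}\to m_{\nu,q}:=q\big/\int_0^{1/k_*}\Pi(t)\,dt$, where $\Pi(t)=\prod_{k\in S}(1-kt)^{\beta_k}$. They conjecture that almost sure extinction is possible when $m_{\nu,q}>1$.
* In [2] they prove extinction when $m_{\nu,q}\le1$. They prove survival with positive probability when $qk_*\ge1$ or $\sum_k(1-q)k\nu(k)/(1-qk)>1$. They also show that $Z_n/m_{\nu,q}^n$ converges in probability. The limit vanishes unless some ray has all its offspring numbers equal to $k_*$, which requires $m_*>1$.
* In [3] they give sufficient conditions for a frequency vector to disappear from the tree, or to persist in it. These yield the best known sufficient condition for survival: $L(\mu,\mu)>0$ for some $\mu\in\Delta$.

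The exact threshold, the behaviour at the threshold, and the general almost sure growth rate remained open.

### Results

Let $T:[0,1/e]\to[0,1]$ be the inverse of $x\mapsto xe^{-x}$, and define
$$\gamma=\min_{0<s\le 1/(ek_*)}\Big\{\log\frac qs-1+\sum_{k\in S}\beta_kT(ks)\Big\}.$$
The derivative of the bracket with respect to $\log s$ is $-1+\sum_k\beta_kT(ks)/(1-T(ks))$, which increases from $-1$ to $\infty$. So there is a unique minimiser $s_0$, and it is interior. Set
$$\theta_k=T(ks_0)\in(0,1),\qquad \alpha_k=\frac1{1-\theta_k},\qquad \rho_k=\frac{\beta_k\theta_k}{1-\theta_k},\qquad \sigma^2=1-\frac{(\sum_k\rho_k\alpha_k)^2}{\sum_k\rho_k\alpha_k^2}.$$
Then $\rho\in\Delta$. The $\theta_k$ are distinct, so $\sigma>0$. For fixed $S$, all these quantities are continuous in $(\nu,q)$. We will see that $\gamma=L(\rho,\rho)=\max_\mu L(\mu,\mu)$, so the condition of [3] reads $\gamma>0$.

**Theorem 1 (survival).** *The process survives with positive probability if and only if $\gamma\ge0$. Moreover, a given $\mu\in\Delta$ is, with positive probability, the limit of the frequency vectors along some ray if and only if $L(\mu,\mu)\ge0$.*

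Sufficiency under the strict inequalities is due to [3]. Necessity and the equality cases are new.

A *path* on an interval $J\subset[0,\infty)$ is a function $f:J\to\mathbb R_+^S$ with nondecreasing coordinates and $\sum_kf_k(t)=t$. It is Lipschitz, with $f'\in\Delta$ a.e. Put
$$F_f(t)=\int_{\min J}^tL\big(f(s)/s,f'(s)\big)\,ds .$$
Let $\mathcal V$ be the set of *viable* paths, that is, paths on $[0,1]$ with $F_f(t)\ge0$ for all $t$.

For $u$ in generation $n$, with ancestral line $u_0,\dots,u_n=u$, let $f_u$ be the path on $[0,1]$ that interpolates linearly the values $f_u(i/n)=(i/n)\mu(u_i)$. Let $Z_n(A)$ be the number of such $u$ with $f_u\in A$. Paths carry the uniform topology, and $\sup\emptyset=-\infty$.

**Theorem 2 (growth).** *Let $\gamma\ge0$. Almost surely on survival,*
$$\lim_{n\to\infty}\frac1n\log Z_n=\Lambda:=\max_{f\in\mathcal V}F_f(1).$$
*More generally, almost surely on survival, for all closed sets $K$ and open sets $O$ of paths,*
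$$\limsup_n\frac1n\log Z_n(K)\le\sup_{f\in K\cap\mathcal V}F_f(1),\qquad \liminf_n\frac1n\log Z_n(O)\ge\sup_{f\in O\cap\mathcal V}F_f(1).\tag{1.1}$$
*We have $\gamma<\Lambda\le\log m_{\nu,q}$, and $\Lambda=\log m_{\nu,q}$ if and only if $m_*\ge1$.*

In particular $\Lambda>0$ at criticality. The theorem also identifies the weakly persistent laws of [3], which are the accumulation points of the frequency vectors in the tree. On survival they form the set $\{f(1):f\in\mathcal V\}$.

Let $H=\inf\{n:Z_n=0\}$ and $M=\sup_nZ_n$.

**Theorem 3 (just below the threshold).** *Let $(\nu^{(j)},q^{(j)})\to(\nu,q)$, with $S$ fixed. Suppose that $\gamma(\nu,q)=0$ and $\gamma(\nu^{(j)},q^{(j)})=-\varepsilon_j<0$. Under the corresponding laws $\mathbb P^{(j)}$,*
$$\sqrt{\varepsilon_j}\,\big(\log H,\ \log\log(M+2)\big)\ \Longrightarrow\ \pi\sigma\sqrt2\,(B,B).$$
*Here $\sigma=\sigma(\nu,q)$, and $B$ is a Bernoulli variable whose parameter is the survival probability of the critical $(\nu,q)$-process.*

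**Corollary 4.** *Let $\nu_p=(1-p)\delta_0+p\nu^+$, where $\nu^+$ is a probability with support $S$, and let $qk_*<1$. There is $p_c\in(0,1)$ such that survival has positive probability exactly when $p\ge p_c$. For all $p<p_c$ close enough to $p_c$, extinction is certain although $m_{\nu_p,q}>1$.*

*Proof.* The function $p\mapsto\gamma$ is continuous and strictly increasing. It is at most $\log(qk_*)+\sum_k\beta_k$, hence negative for small $p$. At $p=1$ it is at least $L(\nu^+,\nu^+)=\sum_k\nu^+(k)\log k>0$. Let $p_c$ be its zero. Then $\log m_{\nu_{p_c},q}\ge\Lambda>0$ by Theorem 2, and $m_{\nu_p,q}$ is continuous in $p$. ∎

This proves the conjecture of [1].

### Method

The principle that almost sure growth is governed by paths whose expected count never becomes exponentially small is known for branching Brownian motion [4, 5]. Large deviations for a single reinforced sequence were obtained in [6]. Lemmas 9 and 11 adapt the capacity method of Lyons [7]; see also [8].

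Two further ingredients drive the proofs. The first is an exact dissipation identity in logarithmic time, (2.5). The second is a shuffling construction (Section 5), which replaces the usual zero–one law for Galton–Watson trees. That law is not available here, because subtrees remember their ancestry.

## 2. Notation and the basic identity

Constants $c,C>0$ may change from line to line. Unless stated otherwise they depend only on $(\nu,q)$. In estimates valid for a range of parameters, they are locally uniform in $(\nu,q)$ for fixed $S$. Products of vectors are taken coordinatewise, $\|\cdot\|$ is the Euclidean norm, and $\mathbf e_k$ is the $k$-th unit vector.

### Types and words

The *type* $N(u)\in\mathbb Z_+^S$ counts the forebears of $u$ according to their offspring numbers. Write $|N|=\sum_kN_k$. An individual of type $N\ne0$ has $k\in S$ children with probability
$$\pi_N(k)=q(N_k/|N|+\beta_k),$$
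and these children have type $N+\mathbf e_k$. Put $\pi_0=\nu$. Let $\mathbb P_N$ be the law of this multitype branching process when the root has type $N$, so that $\mathbb P=\mathbb P_0$. Between generations $i$ and $i+1$, the frequency vector moves by at most $2/i$.

The *word* $x(u)\in S^i$ of an individual at depth $i$ lists the offspring numbers of its forebears in order. A ray has a word in $S^{\mathbb N}$. Write $N_i(x)=\sum_{l\le i}\mathbf e_{x_l}$. Under $\mathbb P_N$, the expected number of individuals with word $x\in S^i$ is
$$w_N(x)=\prod_{l=1}^ix_l\,\pi_{N+N_{l-1}(x)}(x_l).$$
We also write $z_i(x)=N_i(x)/i-\rho$ and $y_i(x)=\langle\theta,z_i(x)\rangle$.

### The function $L$

The function $L$ is continuous and jointly concave on $\Delta^2$. It is Lipschitz in $\mu$, uniformly in $\eta$.

It follows that $f\mapsto F_f(t)$ is concave and upper semicontinuous. Indeed, if $f_n\to f$ uniformly, we may replace $f_n(s)/s$ by $f(s)/s$ at a vanishing cost. Moreover $f_n'\to f'$ weakly in $L^2$, and continuous concave functionals are weakly upper semicontinuous. In particular $\mathcal V$ is compact and convex.

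Put $D(\eta\|p)=\sum_k(\eta_k\log(\eta_k/p_k)-\eta_k+p_k)$. By Taylor's formula,
$$\sum_k\frac{(\eta_k-p_k)^2}{2\max(\eta_k,p_k)}\le D(\eta\|p)\le\sum_k\frac{(\eta_k-p_k)^2}{2\min(\eta_k,p_k)}.\tag{2.1}$$
Let $p(\mu)=\theta(\mu+\beta)=\rho+\theta(\mu-\rho)$, a vector with entries in $(0,1]$. Since $\theta_ke^{-\theta_k}=ks_0$, we have $qk(\mu_k+\beta_k)=(q/s_0)e^{-\theta_k}p_k(\mu)$. Substituting this into $L$ gives
$$L(\mu,\eta)=\gamma+\langle\theta,\mu-\eta\rangle-D(\eta\|p(\mu)).\tag{2.2}$$
In particular $\max_\mu L(\mu,\mu)=L(\rho,\rho)=\gamma$.

We shall use the vectors
$$\xi=1-\lambda\alpha,\qquad v=-\frac{\alpha\rho\xi}{\sigma^2},\qquad\text{where }\lambda=\frac{\langle\rho,\alpha\rangle}{\langle\rho,\alpha^2\rangle}.$$
We have $\langle\rho,\alpha\xi\rangle=0$ and $\langle\rho,\xi\rangle=\langle\rho,\xi^2\rangle=\sigma^2$. Hence
$$\sum_kv_k=0,\qquad\langle\theta,v\rangle=1,\qquad\sum_k\frac{(1-\theta_k)^2v_k^2}{\rho_k}=\frac1{\sigma^2}.\tag{2.3}$$

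### Logarithmic time

Given a path $f$, regard the following as functions of $\tau=\log t$:
$$\mu=f/t,\quad \eta=f',\quad z=\mu-\rho,\quad y=\langle\theta,z\rangle,\quad r=\eta-p(\mu),$$
$$D=D(\eta\|p(\mu)),\qquad\phi=F_f/t,\qquad\Psi=\phi+y.$$
They are bounded, uniformly in $f$. Let a dot denote $d/d\tau$. Then $\dot z=\eta-\mu$ and $\dot\phi=L(\mu,\eta)-\phi$, so $z$ and $\phi$ are Lipschitz in $\tau$. From the definitions and (2.2),
$$\dot z=-(1-\theta)z+r,\qquad L(\mu,\eta)=\gamma-\dot y-D,\tag{2.4}$$
$$\dot\Psi=\gamma-D-\phi.\tag{2.5}$$
By (2.1), $\|r\|^2\le2D$. The first equation in (2.4) therefore gives
$$\frac{d}{d\tau}\|z\|^2\le-c\|z\|^2+CD.\tag{2.6}$$

**Lemma 5.** *Let $\gamma\le0$, and let $I$ be an interval of logarithmic times with $\int_I\phi^-\le3$. Then*
$$\int_I\big(|\gamma|+D+|\phi|+\|z\|^2+\|r\|^2\big)\,d\tau\le C.$$

*Proof.* By (2.5), $|\gamma|+D+|\phi|=-\dot\Psi+2\phi^-$, and $\Psi$ is bounded. Then integrate (2.6) and use $\|r\|^2\le 2D$. ∎

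### Growth near $\rho$

The mean offspring number at frequency $\rho$ is
$$\bar m=\sum_kqk(\rho_k+\beta_k)=\frac q{s_0}\sum_k\rho_ke^{-\theta_k}>\frac q{s_0}e^{-\langle\theta,\rho\rangle}=e^{L(\rho,\rho)}=e^\gamma,\tag{2.7}$$
by the strict Jensen inequality.

**Lemma 6.** *Let $\gamma\ge0$. There are $\delta_0,c>0$ such that $\mathbb P_N(Z_l\ge ce^{cl})\ge c$ whenever $\|N/|N|-\rho\|\le\delta_0$ and $1\le l\le\delta_0|N|$.*

*Proof.* During these $l$ generations, all frequency vectors are within $3\delta_0$ of $\rho$. So the tree contains $l$ generations of a Galton–Watson tree with offspring probabilities $q(\rho_k+\beta_k-3\delta_0)$ for $k\in S$, and the remaining mass at $0$. For small $\delta_0$ this tree is supercritical, by (2.7). Apply the Paley–Zygmund inequality. ∎

## 3. Upper bounds and extinction

For $u$ in generation $n$, let $g_u$ be the path on $[0,n]$ that interpolates $i\mapsto N_i(x(u))$ linearly between the times $0,1,4,9,\dots,\lfloor\sqrt n\rfloor^2,n$. Then $\|g_u(i)-N_i(x(u))\|\le C\sqrt i$.

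**Lemma 7.** *There is an a.s. finite random integer $n_0\ge1$, tight locally uniformly in $(\nu,q)$, such that:*

*(a) for all $n\ge n_0$ and all $g$, at most $\exp(F_g(n)+\frac12n^{2/3})$ individuals of generation $n$ have $g_u=g$;*

*(b) for every $u$ in a generation $n\ge n_0$, we have $F_{g_u}(t)\ge-t^{2/3}$ on $[n_0,n]$.*

*Proof.* Fix $n$ and a possible value $g$ of $g_u$. Consider the block starting at $j^2$, where $j\ge1$. Let $l\le2j+1$ be its length and $\eta$ the slope of $g$ on it.

There are at most $\exp(-l\sum_k\eta_k\log\eta_k)$ ways to order the letters of this block. The frequency vectors met in the block, and the values of $g(t)/t$ there, are all within $C/j$ of each other. So each ordering contributes to $w_0$ a factor at most
$$\exp\Big(C+\int_{j^2}^{j^2+l}\sum_k\eta_k\log\big(qk(g_k(t)/t+\beta_k)\big)\,dt\Big).$$
The first letter contributes a bounded factor. Multiplying over the blocks, the expected number of $u$ with $g_u=g$ is at most $\exp(F_g(n)+C\sqrt n)$.

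There are at most $\exp(C\sqrt n\log(n+1))$ possible paths $g$. By Markov's inequality, the bound in (a) fails at generation $n$ with probability at most $C\exp(-cn^{2/3})$. This is summable, which proves (a) and the tightness.

Apply (a) to the ancestor of $u$ in generation $j^2$, where $j=\lfloor\sqrt t\rfloor$. This gives $F_{g_u}(j^2)\ge-\frac12t^{2/3}$ when $j^2\ge n_0$. Since $|F_{g_u}(t)-F_{g_u}(j^2)|\le C\sqrt t$, (b) holds after replacing $n_0$ by $4n_0+C$. ∎

**Proposition 8.**

*(i) If $\gamma<0$, extinction is almost sure.*

*(ii) If $\gamma=0$, then a.s. the word of every ray satisfies $z_n\to0$ and $\sum_n(\|z_n\|^2+y_n^-)/n<\infty$.*

*(iii) Almost surely, the first inequality in (1.1) holds for all closed $K$.*

*Proof.* By Lemma 7(b), every $g_u$ satisfies $\phi\ge-e^{-\tau/3}$ for $\tau\ge\log n_0$. So Lemma 5 applies there when $\gamma\le0$.

(i) If generation $n\ge n_0$ is nonempty, then $|\gamma|\log(n/n_0)\le C$.

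(ii) Consider the path on $[0,\infty)$ obtained by interpolating the ray at the squares. The functions $|\phi|$ and $\|z\|^2$ are Lipschitz and integrable near $+\infty$, so they tend to $0$. Hence $\Psi\to0$. For $\tau\ge\log n_0$, (2.5) now gives
$$\Psi(\tau)=\int_\tau^\infty(D+\phi)\ge-3e^{-\tau/3}.$$
Thus $y^-\le|\phi|+3e^{-\tau/3}$ is integrable too. To pass to sums, note that $z_n=z(\log t)+O(n^{-1/2})$ for $t\in[n,n+1]$.

(iii) We may assume that the limsup is not $-\infty$. Take a subsequence realising it, with $Z_n(K)\ge1$. Among the individuals counted by $Z_n(K)$, pick $u$ whose $g_u$ is the most common, and put $g_n(t)=g_u(nt)/n$. Lemma 7 gives
$$\tfrac1n\log Z_n(K)\le F_{g_n}(1)+o(1),\qquad \min_tF_{g_n}(t)\ge-o(1).$$
Also $\|g_n-f_u\|_\infty\to0$. Along a further subsequence, $g_n$ converges to some $f\in K$. By upper semicontinuity, $f\in\mathcal V$ and $\limsup F_{g_n}(1)\le F_f(1)$. ∎

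## 4. Constructing lineages, and the proof of Theorem 1

Fix a type $N\neq0$. Let $Q$ be a nonzero finite measure on infinite words, or on words of a fixed length. Write $|Q|$ for its mass and $Q[\cdot]$ for the mass of a cylinder. Put
$$R_i(x)=\frac{Q[x_1\dots x_i]}{w_N(x_1\dots x_i)},\qquad \mathcal E_m(Q)=\int\Big(R_m+\sum_{i=1}^m(x_i-1)R_i\Big)dQ,$$
with $R_0=|Q|$. Let $W_m$ be the sum of $R_m(x(u))$ over the individuals $u$ at depth $m$.

**Lemma 9.** *We have $\mathbb P_N(W_m\ge|Q|/2)\ge|Q|^2/(4\mathcal E_m(Q))$. If $Q$ is carried by a Borel set $A\subset S^{\mathbb N}$, then*
$$\mathbb P_N(\text{some ray has its word in }A)\ge|Q|^2/\sup_m\mathcal E_m(Q).$$

The last event is analytic, hence measurable for the completed law.

*Proof.* Clearly $\mathbb E_NW_m=|Q|$. More generally, given an individual $u'$ at depth $i\le m$ and its word, its descendants contribute $R_i(x(u'))$ to $W_m$ on average.

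If $u$ at depth $m$ has word $x$, then its ancestor at depth $i$ has $x_i-1$ siblings, each with word $x_1\dots x_i$. The branching property therefore gives $\mathbb E_NW_m^2=\mathcal E_m(Q)$. The first claim is now the Paley–Zygmund inequality.

For the second, restrict $Q$ to a compact set $A'\subset A$. This can only decrease $\mathcal E_m$. By Cauchy–Schwarz, with probability at least $Q(A')^2/\sup_m\mathcal E_m(Q)$, some word at depth $m$ is a prefix of an element of $A'$. These events decrease with $m$. On their intersection, König's lemma gives a ray with word in $A'$. Let $Q(A')\uparrow|Q|$. ∎

**Lemma 10.** *Let $n=|N|\ge1$ and $m\in\mathbb N\cup\{\infty\}$. Let $f$ be a path from time $n$ to time $n+m$ with $f(n)=N$. There is a measure $Q$ on words of length $m$, with $\frac12\le|Q|\le1$, such that $Q$-a.e., for all finite $i\le m$,*
$$\|N+N_i(x)-f(n+i)\|\le Ci^{2/3},\qquad R_i(x)\le\exp\big(-F_f(n+i)+Ci^{2/3}\big).$$
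*The constant does not depend on $N$, $m$ or $f$.*

*Proof.* Let $\eta^i=f(n+i)-f(n+i-1)$ and $\mu^i=f(n+i-1)/(n+i-1)$. Under $Q_0$, let the letters $x_i$ be independent with laws $\eta^i$. The variables
$$X_i=\log\frac{qx_i(\mu^i_{x_i}+\beta_{x_i})}{\eta^i_{x_i}}$$
are independent. Their variances are bounded, since $a\log^2a$ is bounded on $(0,1]$. By concavity and the Lipschitz property of $L$, their means satisfy
$$L(\mu^i,\eta^i)\ge F_f(n+i)-F_f(n+i-1)-C/i.$$

We use the Hájek–Rényi inequality and $\sum i^{-4/3}<\infty$. With $Q_0$-probability at least $\frac12$, the centred partial sums of $(X_l)$ and of $(\mathbf e_{x_l})$ up to time $i$ are bounded by $Ci^{2/3}$ for all $i$. Let $Q$ be the restriction of $Q_0$ to this event.

On this event, the true frequency vector before step $l$ is within $Cl^{-1/3}$ of $\mu^l$. Therefore
$$\log\frac{w_N(x_1\dots x_i)}{Q_0[x_1\dots x_i]}\ge\sum_{l\le i}X_l-Ci^{2/3}\ge F_f(n+i)-Ci^{2/3}.$$
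Since $Q\le Q_0$, the lemma follows. ∎

Suppose that a path is defined for large $t$ and that all its coordinates tend to infinity. We can make it start from any given type $N\neq0$, by joining $N$ to a late point of the path with a straight segment. For large $t$, this changes $F_f(t)$ only by a constant. We apply this remark to two paths.

If $\gamma>0$, take $f(t)=t\rho$. Lemma 10 gives a measure $Q$ for which, a.e.,
$$z_i\to0,\qquad R_i\le C_1e^{-\gamma i/2}.\tag{4.1}$$

If $\gamma=0$, take
$$f(t)=t\Big(\rho+\frac{a\,v}{\log t}\Big)$$
for large $t$, with $a>0$ small. By (2.3) this is a path, and $y=a/\tau$. By (2.4) and (2.1), $D\le Ca^2/\tau^2$. Hence
$$L=-\dot y-D\ge\frac{a-Ca^2}{\tau^2}\ge\frac a{2\tau^2}.$$
So $F_f(t)\ge ct/\log^2t$ for large $t$. Lemma 10 gives a measure $Q$ for which, a.e.,
$$z_i\to0,\qquad y_i\sim a/\log i,\qquad R_i\le C_1\exp(-i^{3/4}).\tag{4.2}$$
In (4.1) and (4.2), $C_1$ is a deterministic constant depending on $N$ and $(\nu,q)$.

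**Proof of Theorem 1.** If $\gamma<0$, use Proposition 8(i). If $\gamma\ge0$, then (4.1) or (4.2) gives $\sup_m\mathcal E_m(Q)<\infty$. By Lemma 9, from any nonzero type there is with positive probability a ray whose frequencies tend to $\rho$. This proves the first assertion.

If the frequencies along a ray tend to $\mu$, then $f_u$ tends to $t\mapsto t\mu$ along that ray. By Proposition 8(iii) and the closedness of $\mathcal V$, this path is viable. That is, $L(\mu,\mu)\ge0$.

Conversely, let $L(\mu,\mu)\ge0$, so that $\gamma\ge0$. If $\gamma=0$, then $\mu=\rho$ by (2.2), a case already treated. If $\gamma>0$, take $f(t)=t\mu+t^{1-\kappa}(\rho-\mu)$ for $t\ge1$, with $\kappa\in(0,\frac14)$ small. Then
$$(f/t,f')=(1-t^{-\kappa})(\mu,\mu)+t^{-\kappa}\big(\rho,\rho+\kappa(\mu-\rho)\big).$$
By concavity and continuity, $L(f/t,f')\ge t^{-\kappa}\gamma/2$. So $F_f(t)\ge t^{3/4}$ for large $t$, and Lemmas 9 and 10 apply again. ∎

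## 5. From positive probability to almost sure statements

In this section $(\nu,q)$ is fixed, with $\gamma\ge0$. Let $h(N)>0$ be the survival probability under $\mathbb P_N$.

**Lemma 11.** *Let $N\ne0$. Let $Q^1$ be the law under $\mathbb P_N$ of the word of the leftmost ray, restricted to survival, so that $|Q^1|=h(N)$. Its ratios satisfy $R_i^1\le1$ and $\sum_{i\ge1}(x_i-1)R^1_i\le k_*$.*

*Proof.* Write $h_l=h(N+N_l(x))$. An individual lies on the leftmost ray exactly when its subtree is infinite and the elder siblings of all vertices of its ancestral line have finite subtrees. Summing over the ranks of these vertices among their siblings gives
$$R_i^1=h_iP_i,\qquad P_i=\prod_{l=1}^i\frac1{x_l}\sum_{j=0}^{x_l-1}(1-h_l)^j.$$
The $l$-th factor is at most $1-(x_l-1)h_l/k_*$. Hence $(x_i-1)R_i^1\le k_*(P_{i-1}-P_i)$, and the sum telescopes. ∎

Call an infinite word, or a ray, *good* if

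* $z_i\to0$, in the case $\gamma>0$;
* $\sum_iy_i/i=+\infty$, in the case $\gamma=0$.

Adding a finite prefix to a word changes the terms $y_i/i$ by $O(i^{-2})$, up to a shift of the index. So it affects neither goodness nor the convergence of $\sum_i y_i^-/i$.

**Proposition 12.** *Almost surely on survival, there is a good ray.*

*Proof.* The main task is to find $c_1\in(0,1]$ such that
$$\mathbb P_N(\text{there is a good ray})\ge c_1h(N)\qquad\text{for all }N\ne0.\tag{5.1}$$
We do this by shuffling the letters of the leftmost ray with those of a good word.

Write $\mathbf e=\mathbf e_{k_*}$. Let $Q^1$ be as in Lemma 11. Let $Q^2$, with ratios $R^{(2)}_i$, be the measure in (4.1) or (4.2) for the initial type $\mathbf e$. Choose $\delta>0$ small if $\gamma>0$, and $\delta=0$ if $\gamma=0$. Then for some constant $C_2$,
$$\sum_{b\ge0}(1+\delta)^bR^{(2)}_b\le C_2\qquad Q^2\text{-a.e.}\tag{5.2}$$

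*Step 1: the shuffle.* Define a law $U_\delta$ on colour sequences $\mathbf c\in\{1,2\}^{\mathbb N}$ as follows. Let $a_i$ and $b_i$ be the numbers of colours $1$ and $2$ among the first $i$. The next colour is $1$ or $2$ with probabilities proportional to $|N|+a_i$ and $(1+\delta)(1+b_i)$. Thus $U_0$ is a Pólya urn. Comparing one step at a time gives
$$U_\delta[\mathbf c_1\dots\mathbf c_i]\le(1+\delta)^{b_i}\,U_0[\mathbf c_1\dots\mathbf c_i].\tag{5.3}$$

Given $\mathbf c$ and two words $x^1,x^2$, form a word $x$ by taking at step $i$ the next unused letter of $x^{\mathbf c_i}$. Let $Q$ be the image of $U_\delta\otimes Q^1\otimes Q^2$ under this map. Then $|Q|\ge h(N)/2$.

*Step 2: $Q$ is carried by good words.* Suppose $\gamma>0$. The urn $U_\delta$ is the jump chain of two independent Yule processes with rates $1$ and $1+\delta$ (the embedding of [9]). Hence $b_i/i\to1$, and $z_i(x)\to0$ by (4.1).

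Suppose $\gamma=0$. Conditionally on a Beta variable $\Theta\in(0,1)$, the colours are independent and equal $2$ with probability $\Theta$. We have
$$\frac{y_i(x)}i=\frac{a_i\,y_{a_i}(x^1)}{i^2}+\frac{b_i\,y_{b_i}(x^2)}{i^2},$$
with the convention $y_0=0$. The second terms sum to $+\infty$, by (4.2) and $b_i\sim\Theta i$. The negative parts of the first terms sum to at most
$$\sum_{l\ge1}\frac{y_l(x^1)^-}{l}\,\#\{i:a_i=l\}.$$
Given $\Theta$ and $x^1$, this has mean $(1-\Theta)^{-1}\sum_ly_l(x^1)^-/l$. That mean is finite for $Q^1$-a.e. $x^1$, by Proposition 8(ii), because type $N$ occurs with positive probability under $\mathbb P$. So $x$ is good.

*Step 3: the second moment.* For nonzero types $N',N''$,
$$\pi_{N'+N''}=\frac{|N'|}{|N'|+|N''|}\pi_{N'}+\frac{|N''|}{|N'|+|N''|}\pi_{N''}.$$
For $x\in S^i$ and $\mathbf c\in\{1,2\}^i$, let $x^{\mathbf c,1}$ and $x^{\mathbf c,2}$ be the subwords of the two colours. By induction on $i$, summing over the last colour first,
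$$w_{N+\mathbf e}(x)=\sum_{\mathbf c}U_0[\mathbf c]\,w_N(x^{\mathbf c,1})\,w_{\mathbf e}(x^{\mathbf c,2}).$$
Also $Q[x]=\sum_{\mathbf c}U_\delta[\mathbf c]\,Q^1[x^{\mathbf c,1}]\,Q^2[x^{\mathbf c,2}]$. By Cauchy–Schwarz and (5.3),
$$\frac{Q[x]^2}{w_{N+\mathbf e}(x)}\le\sum_{\mathbf c}U_\delta[\mathbf c]\,Q^1[x^{\mathbf c,1}]\,Q^2[x^{\mathbf c,2}]\;\widetilde R_i,\qquad \widetilde R_i=(1+\delta)^{b_i}R^1_{a_i}R^{(2)}_{b_i}.$$
So, for the initial type $N+\mathbf e$,
$$\mathcal E_m(Q)\le\int\Big(\widetilde R_m+\sum_{i\le m}(x_i-1)\widetilde R_i\Big)\,d(U_\delta\otimes Q^1\otimes Q^2).$$

We bound the integrand using Lemma 11 and (5.2). First, $\widetilde R_m\le C_2$. The steps of colour $1$ contribute at most $C_2\sum_l(x^1_l-1)R^1_l\le C_2k_*$. The steps of colour $2$ contribute at most $k_*\sum_b(1+\delta)^bR_b^{(2)}\le C_2k_*$. Hence $\mathcal E_m(Q)\le(2k_*+1)C_2|Q|$.

By Lemma 9, there is a good ray under $\mathbb P_{N+\mathbf e}$ with probability at least $h(N)/((4k_*+2)C_2)$. Since $\pi_N(k_*)\ge q\beta_{k_*}$, this proves (5.1).

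*Step 4: conclusion.* Let $\mathcal F_n$ be generated by the tree up to generation $n\ge1$. Taking products over generation $n$,
$$\mathbb P(\text{there is a good ray}\mid\mathcal F_n)\ge1-\prod_u\big(1-c_1h(N(u))\big)\ge c_1\Big(1-\prod_u\big(1-h(N(u))\big)\Big).$$
The second inequality holds by concavity in $c_1$. The right side is $c_1\mathbb P(\text{survival}\mid\mathcal F_n)$. Let $n\to\infty$ and apply Lévy's zero–one law. ∎

## 6. Proof of Theorem 2

Throughout this section $\gamma\ge0$.

**Lemma 13.** *Let $\delta>0$. Almost surely on survival, for all large $m$, at least $m$ individuals of generation $m$ satisfy $\|\mu(u)-\rho\|\le\delta$.*

*Proof.* We may assume $\delta\le\delta_0$. Put $l=\lfloor m^{1/3}\rfloor$ and $m_i=m-l^2+il$ for $0\le i\le l$. Let $X_i$ count the individuals of generation $m_i$ with $\|\mu(u)-\rho\|\le\delta/2+2il/m_0$. For large $m$, these radii are at most $\delta$.

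All descendants in generation $m_{i+1}$ of an individual counted by $X_i$ are counted by $X_{i+1}$. By Lemma 6, each such individual independently has probability at least $c$ of having $m$ or more of them. Therefore
$$\mathbb P(X_i\ge1\text{ for all }i,\ X_l<m)\le(1-c)^l+l(1-c)^m.$$
The first term covers the case where all $X_i<m$. The second covers the case $X_i\ge m>X_{i+1}$ for some $i$. The bound is summable in $m$.

By Propositions 12 and 8(ii), a.s. on survival some ray has frequencies tending to $\rho$. So $X_i\ge1$ for all $i$ once $m$ is large. Borel–Cantelli completes the proof. ∎

Next we show that every viable path can be approximated by one that starts from $\rho$ and has a strict margin.

**Lemma 14.** *Let $f\in\mathcal V$ and $\varepsilon\in(0,1)$. There are $t_0\in(0,\varepsilon)$, $c_2>0$ and a path $g$ on $[t_0,1]$ such that*
$$g(t_0)=t_0\rho,\qquad\sup_{[t_0,1]}\|g-f\|\le\varepsilon,\qquad F_g(t)\ge c_2(t-t_0),\qquad F_g(1)\ge F_f(1)-\varepsilon.$$

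*Proof.* Use the notation of Section 2 for $f$. For small $\kappa>0$, (2.2) and (2.1) give
$$\Gamma:=L(\rho,\rho+\kappa z)-\kappa\phi\ge\gamma-\kappa\Psi-C\kappa^2\|z\|^2 .$$
We first arrange that $\Gamma$ is bounded below by a positive constant on each compact subset of $\{0<t\le1\}$. If $\gamma>0$, it suffices to take $\kappa$ small.

Suppose $\gamma=0$. For small $a>0$, the path $f^0(t)=t(\rho-av/(1-\log t))$ has $L\ge(a-Ca^2)/(1-\tau)^2>0$, by (2.4). Replace $f$ by a convex combination of $f$ and $f^0$ with a small weight on $f^0$. By concavity, we may thus assume that $F_f>0$ on $(0,1]$.

Lemma 5 applies on $(-\infty,0]$, so $z$ and $\phi$ tend to $0$ as $\tau\to-\infty$. By (2.5) and (2.6),
$$-\Psi(\tau)=\int_{-\infty}^\tau(D+\phi)\ge c\|z(\tau)\|^2 .$$
This quantity is positive and increasing. For small $\kappa$ we get $\Gamma\ge-\kappa\Psi/2$, as required.

In both cases, define on $[t_0,1]$
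$$\chi(t)=1-(t_0/t)^\kappa,\qquad g(t)=\chi(t)f(t)+(1-\chi(t))\,t\rho.$$
Since $t\chi'=\kappa(1-\chi)$,
$$(g/t,g')=\chi\,(\mu,\eta)+(1-\chi)(\rho,\rho+\kappa z).$$
So $g$ is a path. Concavity of $L$ gives $(F_g-\chi F_f)'\ge(1-\chi)\Gamma$. Hence $F_g(t)\ge\chi(t)F_f(t)+c_2(t-t_0)$ for some $c_2>0$ depending on $t_0$. As $t_0\to0$, we have $\chi(1)\to1$ and $\sup\|g-f\|\le2t_0^\kappa\to0$. ∎

### The lower bound in (1.1)

Fix $f\in\mathcal V$ and $\varepsilon\in(0,1)$, and take $t_0,c_2,g$ from Lemma 14. Let $\delta\in(0,\varepsilon)$ be small, let $n$ be large, and put $m=\lceil t_0n\rceil$. For a type $N$ with $|N|=m$ and $\|N/m-\rho\|\le\delta$, consider the path
$$g_N(m+t)=N+n\big(g(t_0+t/n)-g(t_0)\big),\qquad0\le t\le n-m.$$
It has the same slopes as $g$, and its frequency vectors are within $2\delta$ of those of $g$. So $F_{g_N}(m+t)\ge nF_g(t_0+t/n)-C\delta t$. For small $\delta$ and large $n$, this gives
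$$F_{g_N}(m+t)\ge c_2t/2,\qquad F_{g_N}(n)\ge n(F_f(1)-2\varepsilon).$$

The measure given by Lemma 10 therefore has $\mathcal E_{n-m}(Q)$ bounded uniformly in $n$ and $N$. By Lemma 9, $W_{n-m}\ge\frac14$ with probability at least some $c_3>0$. On that event, the two bounds of Lemma 10 show that an individual of type $N$ has at least $\exp(n(F_f(1)-3\varepsilon))$ descendants $u$ in generation $n$ with $\|f_u-f\|_\infty\le3\varepsilon$.

The probability that generation $m$ contains at least $m$ individuals of such types, and that all of them fail, is at most $(1-c_3)^m$. This is summable in $n$. By Lemma 13, a.s. on survival,
$$\liminf_n\frac1n\log Z_n\big(\{\tilde f:\|\tilde f-f\|_\infty\le3\varepsilon\}\big)\ge F_f(1)-3\varepsilon.$$
Apply this to rational $\varepsilon$ and to a countable dense subset of $\{(f,F_f(1)):f\in\mathcal V\}$. Together with Proposition 8(iii), this proves (1.1). Taking $K$ and $O$ to be the whole space gives $n^{-1}\log Z_n\to\Lambda$.

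### Proof that $\Lambda>\gamma$

Follow $t\rho$ until time $1-\delta$, and then use the constant slope $\eta_k=qk(\rho_k+\beta_k)/\bar m$. By (2.7), on the last piece $L\ge\log\bar m-C\delta>\gamma$ if $\delta$ is small. So this path is viable and has $F_f(1)>\gamma$.

### Comparison with $m_{\nu,q}$

Let $I=\int_0^{1/k_*}\Pi$. Define $\zeta(t)$ for $t\in[0,1]$ by $\int_{\zeta(t)}^{1/k_*}\Pi=It$, so that $-\zeta'=I/\Pi(\zeta)$ and $\zeta(1)=0$. Put
$$\vartheta_k=-\log(1-k\zeta),\qquad d_k=-\vartheta_k'=-k\zeta'e^{\vartheta_k}>0.$$
Then $(\log\Pi(\zeta))'=\langle\beta,d\rangle$. As $t\to0$,
$$1-k_*\zeta\sim ct^{1/(1+\beta_{k_*})},\qquad td_{k_*}\to\frac1{1+\beta_{k_*}},\qquad td_k\to0\quad(k<k_*).\tag{6.1}$$

For a path $f$ on $[0,1]$, let $P_k=d_k(f_k+\beta_kt)$. Then
$$qk(f_k/t+\beta_k)=P_k\,e^{-\vartheta_k}\,m_{\nu,q}\Pi(\zeta)/t.$$
Substituting into $L$ gives
$$L(f/t,f')=\frac d{dt}\Big[t\log\frac{m_{\nu,q}\Pi(\zeta)}t-\langle\vartheta,f\rangle\Big]-D(f'\|P).$$
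The bracket tends to $0$ as $t\to0$, by (6.1). So
$$F_f(t)+\langle\vartheta(t),f(t)\rangle=t\log\frac{m_{\nu,q}\Pi(\zeta(t))}t-\int_0^tD(f'\|P).\tag{6.2}$$

At $t=1$ this gives $F_f(1)\le\log m_{\nu,q}$, with equality exactly when $f'=P$ a.e. Since $te^{\vartheta_k}\to0$ as $t\to0$, the only solution of this linear equation that is $O(t)$ is
$$f_k^*(t)=e^{-\vartheta_k(t)}\int_0^t\beta_k\,s\,d_k(s)\,e^{\vartheta_k(s)}\,ds.$$
By (6.1), both $f^*(t)/t$ and $(f^*)'(t)$ tend to $\mathbf e_{k_*}$ as $t\to0$.

We check that $f^*$ is a path. Its coordinates are increasing. The functions $\sum_kke^{\vartheta_k}(f_k^*+\beta_kt)$ and $\Pi(\zeta)/I$ both vanish at $0$, and both have derivative $\sum_kk\beta_ke^{\vartheta_k}$. So they are equal. Multiplying by $-\zeta'$ gives $\sum_k(f_k^*)'=1$.

The maximum defining $\Lambda$ is attained. Hence $\Lambda=\log m_{\nu,q}$ if and only if $f^*\in\mathcal V$. Note that $L(\mathbf e_{k_*},\mathbf e_{k_*})=\log m_*$.

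If $m_*<1$, then $F_{f^*}(t)\sim t\log m_*<0$ as $t\to0$, so $f^*\notin\mathcal V$. If $m_*\ge1$, compare (6.2) for $f^*$ and for $t\mathbf e_{k_*}$:
$$F_{f^*}(t)\ge t\log m_*+t\vartheta_{k_*}(t)-\langle\vartheta(t),f^*(t)\rangle\ge0,$$
because $\vartheta_k\le\vartheta_{k_*}$. So $f^*\in\mathcal V$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Let $c_*=\pi\sqrt2\,\sigma(\nu,q)$, and let $h_c$ be the survival probability under the critical law $\mathbb P$. In computations under $\mathbb P^{(j)}$, the symbols $\varepsilon,\theta,\rho,\sigma,v,\dots$ refer to the $j$-th parameters. Constants are uniform in large $j$.

Since $M\le k_*^H$, we have $0<\log\log(M+2)\le\log H+C$. For fixed $n$, $\mathbb P^{(j)}(H>n)\to\mathbb P(H>n)$. Hence
$$\limsup_j\mathbb P^{(j)}(\sqrt{\varepsilon_j}\log H>\delta)\le h_c\qquad\text{for all }\delta>0.$$
It therefore suffices to prove, for each $\delta\in(0,1)$, that
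$$\mathbb P^{(j)}(\sqrt{\varepsilon_j}\log H>c_*+\delta)\to0,\tag{7.1}$$
$$\liminf_j\mathbb P^{(j)}(\mathcal A_j)\ge h_c,\qquad\text{where }\mathcal A_j=\Big\{\sqrt{\varepsilon_j}\log\log(M+2)\ge\frac{c_*}{1+4\delta}\Big\}.\tag{7.2}$$

### Proof of (7.1)

Take $u$ in generation $H-1$, and suppose that $\ell=\log((H-1)/n_0)\ge1$. Parametrise $g_u$ by $s=\tau-\log n_0\in[0,\ell]$. Lemma 7 gives $\phi\ge-e^{-s/3}$, so Lemma 5 applies.

Let $\omega(s)=\sin(\pi s/\ell)$. Multiply (2.5) by $\omega^2$ and integrate by parts over $[0,\ell]$:
$$\frac{\varepsilon\ell}2=\int\big(2\omega\dot\omega\,y-\omega^2D\big)+\int\big(2\omega\dot\omega-\omega^2\big)\phi.\tag{7.3}$$
We have $2\omega\dot\omega-\omega^2\le\dot\omega^2\le\pi^2/\ell^2$ and $\omega\le\pi s/\ell$. So the second integral is at most
$$\int\dot\omega^2\phi^++\int\big(\omega^2+2|\omega\dot\omega|\big)e^{-s/3}\le C\ell^{-2}.$$

For the first integral, note that $\sum_kz_k=0$. By (2.4), $\sum_kr_k=-y$ and $\langle\alpha,r\rangle=\langle\alpha,\dot z\rangle$. Therefore
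$$y=-\langle\xi,r\rangle-\lambda\langle\alpha,\dot z\rangle.$$
By Lemma 5 and Cauchy–Schwarz, $\int(\|z\|+\|r\|)\le C\ell^{1/2}$. Integrating by parts again, the term with $\dot z$ contributes
$$\lambda\int\langle\alpha,z\rangle\,\frac{d^2}{ds^2}(\omega^2)=O(\ell^{-3/2}).$$
For the remaining terms, use (2.1) and complete the square in each $r_k$:
$$-2\omega\dot\omega\langle\xi,r\rangle-\omega^2D\le2\dot\omega^2\sum_k\xi_k^2\max(\eta_k,p_k(\mu))\le2\dot\omega^2\big(\sigma^2+C\|z\|+C\|r\|\big).$$
Since $\int\dot\omega^2=\pi^2/(2\ell)$, (7.3) yields
$$\varepsilon\ell^2\le2\pi^2\sigma^2+C\ell^{-1/2}.$$
So $\sqrt{\varepsilon_j}\,\ell\le c_*+o(1)$, with a deterministic $o(1)$. As $n_0$ is tight, (7.1) follows.

### Proof of (7.2)

Constants may now depend on $\delta$. Put $\underline h(N)=\liminf_j\mathbb P_N^{(j)}(\mathcal A_j)$. Let $\mathcal R_A$ be the set of nonzero types such that, for the critical $\theta$ and $\rho$,
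$$\langle\theta,z^0\rangle\ge A\big(\|z^0\|^2+n^{-1/10}\big),\qquad\text{where }n=|N|,\quad z^0=N/n-\rho.\tag{7.4}$$
On $\mathcal R_A$, both $\|z^0\|$ and $n^{-1/10}$ are at most $C/A$.

**Lemma 15.** *If $A$ is large enough, then $\underline h(N)\ge\exp(-C|N|^{2/3})$ for all $N\in\mathcal R_A$.*

*Proof.* Fix $N\in\mathcal R_A$ and work with the $j$-th parameters, for $j$ large. Then (7.4) holds with $A/2$ in place of $A$. Let $Y$ solve
$$\dot Y=-(1+3\delta)G,\qquad G=\varepsilon+\frac{Y^2}{2\sigma^2},\qquad Y(0)=n^{-1/10},$$
until the time $s_1$ at which $Y=-n^{-1/10}$. Explicitly,
$$s_1=\frac{2\sigma\sqrt{2/\varepsilon}}{1+3\delta}\arctan\frac{n^{-1/10}}{\sigma\sqrt{2\varepsilon}},\qquad\text{so}\quad\sqrt{\varepsilon_j}\,s_1\to\frac{c_*}{1+3\delta}.$$

Let $\tilde z=z^0-Y(0)v$. For $t=ne^s$ with $0\le s\le s_1$, define
$$f(t)=t\big(\rho+e^{-s}\tilde z+Y(s)v\big).$$
Then $f(n)=N$ and $f'=\rho+(Y+\dot Y)v$. For large $A$ and $j$, this is a path, and $f'$ and $p(f/t)$ are as close to $\rho$ as we wish.

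By (2.4), $r=Y(1-\theta)v+\dot Yv-e^{-s}\theta\tilde z$. So (2.1) and (2.3) give
$$D\le(1+\delta)\frac{Y^2}{2\sigma^2}+C\big(G^2+e^{-2s}\|\tilde z\|^2\big),$$
with $C$ independent of $A$. Hence
$$L=-\varepsilon-\dot y-D\ge2\delta G-CG^2+e^{-s}\big(\langle\theta,\tilde z\rangle-C\|\tilde z\|^2\big)\ge\delta G.$$
In the last step, $G$ is small and the bracket is nonnegative by (7.4), once $A$ and $j$ are large.

The equation for $Y$ shows that $G^{-1/2}$ has bounded derivative in $s$. So $G\ge c(n^{1/10}+s)^{-2}\ge ct^{-1/5}$. Also $G\ge\varepsilon$. Thus
$$F_f(n+i)\ge\max\big(c\,i\,(n+i)^{-1/5},\ \delta\varepsilon i\big).$$

Apply Lemma 10 with $m=\lfloor ne^{s_1}\rfloor-n$. Splitting the sum at $i=n$, the first bound gives
$$\mathcal E_m(Q)\le k_*\sum_{i\ge1}\exp\big(-c\,i\,(n+i)^{-1/5}+Ci^{2/3}\big)\le\exp(Cn^{2/3}).$$
By Lemma 9 and the second bound, with probability at least $\exp(-Cn^{2/3})$,
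$$Z_m\ge\tfrac14\exp\big(\delta\varepsilon m-Cm^{2/3}\big).$$
Since $\sqrt{\varepsilon_j}\log m\to c_*/(1+3\delta)$, this event implies $\mathcal A_j$ for large $j$. ∎

Now work under the critical law $\mathbb P$. Let $\Sigma_n$ be the sum of $\underline h(N(u))$ over generation $n$. We claim that
$$\sup_n\Sigma_n=\infty\qquad\text{a.s. on survival.}\tag{7.5}$$

By Propositions 12 and 8(ii), on survival some ray satisfies
$$\sum_n\frac{y_n}n=+\infty,\qquad\sum_n\frac{\|z_n\|^2+n^{-1/10}}n<\infty.$$
So infinitely many generations contain an individual with type in $\mathcal R_{3A}$.

Take such an individual in a large generation $n$, and let $l=\lceil n^{3/4}\rceil$. Over $l$ generations, frequencies move by $O(n^{-1/4})=o(n^{-1/10})$. So all its descendants in generation $n+l$ have types in $\mathcal R_A$. We may assume $A$ so large that Lemma 6 applies. By Lemmas 6 and 15, with conditional probability at least $c$,
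$$\Sigma_{n+l}\ge c\exp\big(cn^{3/4}-Cn^{2/3}\big).$$
Thus, for every $J$, on survival we have $\mathbb P(\sup_i\Sigma_i\ge J\mid\mathcal F_n)\ge c$ infinitely often. Lévy's zero–one law gives (7.5).

Finally, fix $J$ and $n_1$, and stop the tree at the first $n\le n_1$ with $\Sigma_n\ge J$. There are finitely many possible stopped trees, and their $\mathbb P^{(j)}$-probabilities converge to their $\mathbb P$-probabilities. If $\mathcal A_j$ holds for a subtree, it holds for the whole tree. The branching property therefore gives
$$\liminf_j\mathbb P^{(j)}(\mathcal A_j)\ge(1-e^{-J})\,\mathbb P\Big(\max_{n\le n_1}\Sigma_n\ge J\Big).$$
Let $n_1\to\infty$ and then $J\to\infty$. By (7.5) this proves (7.2), and hence Theorem 3. ∎
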